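\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[The Lapidus conjecture with finitely many rotations]{The Lapidus conjecture for planar self-similar sets with finitely many rotations and a finite union of domains as open set}
\author{Claude}
\date{Autonomous unpublished manuscript}

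\begin{abstract}
Lapidus conjectured that a self-similar set of non-integer dimension is Minkowski measurable exactly when it is non-lattice. We prove this in the plane when the rotation group is finite and the open set condition holds with an open set that has finitely many components. Nothing is assumed about the holes of the set, and its pieces may slide along straight sides and meet in infinitely many ways. The main step is to show that, in a Minkowski measurable lattice set, neighbouring pieces which are not separated by a segment of the set take subexponentially many relative positions.
\end{abstract}

\maketitle

\section{Introduction}

A compact set $F\subset\R^2$ is called Minkowski measurable, of dimension $D$, if the limit
\begin{equation*}
M=\lim_{\ve\to0}\ve^{D-2}V(\ve)
\end{equation*}
exists and is positive and finite. Here $V(\ve)$ is the area of $F(\ve)=\{x:d(x)\le\ve\}$, and $d(x)=\dist(x,F)$. The definition in $\R^n$ is analogous. Much of the interest in this notion comes from the Weyl--Berry problem on the spectrum of domains with fractal boundary, see \cite{LP} and \cite{L}.

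Suppose that $F=\bigcup_iS_i(F)$ for a finite family of at least two contracting similarities $S_i$, with ratios $r_i$. The \emph{open set condition} asks for a bounded open set $O\neq\emptyset$ such that the sets $S_i(O)$ are disjoint subsets of $O$. The dimension of $F$ is then given by $\sum_ir_i^D=1$. The system is \emph{lattice} if all the $r_i$ are integer powers of one number. Its \emph{rotation group} is the group generated by the orthogonal parts of the $S_i$; reflections are allowed.

In \cite{L}, Lapidus conjectured that under the open set condition $F$ is Minkowski measurable if and only if the system is non-lattice. He stated this for $n-1<D<n$, and it is now usually stated for all non-integer $D$, see \cite{KPW}. Gatzouras \cite{Ga} proved that non-lattice sets are measurable. On the line the converse was completed by Kombrink and Winter \cite{KW}, after work of Lapidus, Falconer and van Frankenhuijsen, see \cite{L}, \cite{Fa} and \cite{LvF}.

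In the plane the converse has been proved when $V$ can be more or less computed. Kombrink, Pearse and Winter \cite{KPW}, extending \cite{DK} and \cite{LPW}, proved it when the area of $F(\ve)\cap O\setminus\bigcup_iS_i(O)$ is piecewise polynomial in $\ve$ for a suitable $O$. More recently Freiberg and Lippold \cite{FL} treated families of $n$-flake dusts, by locating a radius at which $V$ is not twice continuously differentiable. Our main result needs no information of this kind.

\begin{thm}\label{main}
Let $F\subset\R^2$ be a self-similar set of non-integer dimension with finite rotation group. Suppose that the open set condition holds with an open set that has finitely many connected components. Then $F$ is Minkowski measurable if and only if the system is non-lattice.
\end{thm}

In particular the conjecture holds for the usual construction, in which a figure is repeatedly replaced by smaller copies of itself.

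\begin{cor}
Let $P$ be a finite union of polygons or closed Jordan domains, and let the sets $S_i(P)\subset P$ have disjoint interiors. Suppose that the angles of all rotations, and of all axes of reflection, are rational multiples of $\pi$. If the system is lattice and $D$ is not an integer, then $F$ is not Minkowski measurable.
\end{cor}

The difficulty is that a singularity of $V$ produced in one part of $F$ may be cancelled by other parts, and that there may be infinitely many different parts. Pieces can slide along a straight line, as in the tilings studied by Kenyon \cite{Ke}, and then the number of their relative positions grows with the level.

We first isolate one singularity that cannot be cancelled, which we call a neck. In Section 2 we show that if there are no necks, then pieces that are not separated by a segment of $F$ have only $e^{o(n)}$ relative positions at level $n$. The proof uses a planar version of the entropy inequality behind the recent solution of the exact overlaps conjecture by Kittle and Kogler \cite{KK} and by OpenAI \cite{OA}. It also uses the idea of adding up many near coincidences to fill a line, which appears in the work of Fraser, Henderson, Olson and Robinson \cite{FHOR}. In Section 3 we deduce that there are fairly long intervals on which $-V''$ is, up to a constant and a small error, a positive combination of the powers $\ve^{-3/2},\ve^{-5/2},\ve^{-3},\dots$ of a restricted form. This is incompatible with $V(\ve)\sim M\ve^{2-D}$.

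We end the introduction with two comments on the hypotheses.

\begin{rem}
There is no finite type condition and no arithmetic condition on the translations or on the base of the lattice. The set $F$ may be connected or not, and it may contain segments. Some restriction on $D$ is necessary, since a segment and a square are measurable lattice sets.
\end{rem}

\begin{rem}
Theorem \ref{main} does not settle the whole planar conjecture. Finiteness of the rotation group is used throughout Section 2, and the assumption on $O$ is used in the proof of Theorem \ref{count}. We do not know how to remove either of them.
\end{rem}

\section{Relative positions of pieces in self-similar sets}

We first fix the setting. From now on $F$ is as in Theorem \ref{main} and $r_i=r^{k_i}$, where $0<r<1$ and the positive integers $k_i$ have no common factor. Constants $c,C>0$ may change from line to line, and $B(x,\rho)$ is a closed disc. For a word $w=i_1\dots i_m$ let $S_w=S_{i_1}\circ\dots\circ S_{i_m}$ and $r_w=r_{i_1}\cdots r_{i_m}$. Let $W_k$ be the set of words with $r_w\le r^k$ that have no proper prefix with this property.

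By a theorem of Schief \cite{Sc}, the open set condition also holds with a set $O^*$ that meets $F$. Hence there is a word $w_*$ with
\begin{equation}\label{star}
S_{w_*}(F(1))\subset O^*.
\end{equation}
Replacing $w_*$ by a power, we assume that $S_{w_*}$ is a homothety.

Let $O_l$ be the components of $O$. Let $E_l$ be the set of points $\lim_mS_{i_1\dots i_m}(0)$ for which there are indices $l_0=l,l_1,l_2,\dots$ with $S_{i_m}(O_{l_m})\subset O_{l_{m-1}}$ for all $m$. Then $E_l$ is a compact subset of $\overline{O_l}$, and $F=\bigcup_lE_l$ by K\"onig's lemma.

A \emph{piece of level $k$} is a pair $A=(w,l)$ with $w\in W_k$ and $E_l\ne\emptyset$. We also write $A$ for the set $S_w(E_l)$, and we put $U_A=S_w(O_l)$ and $z_A=S_w(0)$. The \emph{type} of $A$ consists of $l$ and the linear part of $r^{-k}S_w$. The following properties will be used often.

\medskip
\noindent\textbf{(P1)} There are finitely many types. A piece $A$ of level $k$ is the union of its \emph{children}, the pieces $A'$ of level $k+1$ with $U_{A'}\subset U_A$. Up to translation and scaling, the children are determined by the type of $A$.

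\smallskip
\noindent\textbf{(P2)} The set $U_A$ is a domain and $A\subset\overline{U_A}$. Distinct pieces of one level have disjoint domains. Hence a disc of radius $Cr^k$ meets a bounded number of pieces of level $k$.

\smallskip
\noindent\textbf{(P3)} Any two points of $A$ are joined by a path that lies in $U_A$, except possibly for its endpoints.
\medskip

For (P3), take nested descendants of $A$ that shrink to the given point, choose a point in each of their domains, and join consecutive points inside the larger domain.

Let $h_A(e)=\max_{z\in A}\langle z,e\rangle$. For fixed $e$, a maximizing point is found by passing repeatedly to a child with the same value of $h_A(e)$, and this child can be chosen as a function of the type. There are finitely many such functions. Thus $\conv A$ is a polygon, possibly degenerate; compare \cite{TD}. Fix a finite symmetric set $\cN$ of unit vectors that contains the coordinate directions and the normals to all edges of these polygons. For $e\in\cN$ we call
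\begin{equation*}
K=\{z\in A:\langle z,e\rangle=h_A(e)\}
\end{equation*}
a \emph{face} of $A$. By $\partial K$ we mean its boundary in the line $\langle z,e\rangle=h_A(e)$.

\begin{lm}\label{faces}
There are $c_0>0$ and $\beta<1$ with the following properties.
\begin{enumerate}
\item[(i)] Let $A_k\supset\dots\supset A_n\ni a$ be successive descendants, of the indicated levels, and let $e\in\cN$. If $h_{A_k}(e)-\langle a,e\rangle\le Cr^n$, then $\langle z_{A_n}-z_{A_k},e\rangle$ lies in a set that depends only on $k,n,e,C$ and has cardinality bounded in terms of $C$.
\item[(ii)] If $a$ is a nearest point of $F$ to $x$ and $A\ni a$ has level $k$, where $r^k\le c_0d(x)$, then $a$ lies in a face of $A$.
\item[(iii)] If $K$ is a face of a piece of level $k$ and $0<\lambda<1$, then $\partial K$ is covered by $C\lambda^{-\beta}$ intervals of length $\lambda r^k$.
\end{enumerate}
\end{lm}

\begin{proof}
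By (P1), if $A'$ is a child of a piece $A$ of level $j$ and $e\in\cN$, then
\begin{equation}\label{slack}
h_A(e)=h_{A'}(e)\quad\text{or}\quad h_A(e)-h_{A'}(e)\ge cr^j.
\end{equation}
In (i) this gives $h_{A_j}(e)=h_{A_k}(e)$ for $k\le j\le n-C'$. Only boundedly many choices remain for the types and the last steps, and (i) follows.

For (ii) write $u=(x-a)/d(x)$ as $\alpha e+\alpha'e'$, where $e,e'$ are consecutive in $\cN$, $\alpha\ge1/2$ and $\alpha'\ge0$. Every support function $h_{A'}$ is linear on the cone spanned by $e$ and $e'$. Also $\langle z-a,u\rangle\le|z-a|^2/(2d(x))$ for $z\in F$. So every descendant $A'\ni a$ of $A$, of level $j\ge k$, satisfies
\begin{equation*}
h_{A'}(e)-\langle a,e\rangle\le Cr^{2j}/d(x)\le Cc_0r^j.
\end{equation*}
If $c_0$ is small, (\ref{slack}) shows that $h_{A'}(e)$ is constant along a nested sequence of such descendants. Hence $h_A(e)=\langle a,e\rangle$.

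For (iii) we show that $\partial K$ is porous by making holes in boundedly many pieces one after another, as in the proof of \cite[Theorem 2.1]{C}. Let $J$ be an interval of length $r^j$, $j\ge k$, in the line of $K$. Since $K$ is a union of faces of level $j$, the set $\partial K\cap J$ is covered by the boundaries of boundedly many such faces. After scaling by $r^{-j}$, each of these boundaries is a translate of one of finitely many nowhere dense compact sets. So for every $\theta>0$ there is $\theta'>0$ such that every interval of length $\theta r^j$ contains an interval of length $\theta'r^j$ missing a given one of them. Applying this a bounded number of times, we find an interval of length $cr^j$ in $J\setminus\partial K$. Iterating over the scales gives (iii).
\end{proof}

\begin{df}
A disc $B(x,3\rho)$ is a \emph{neck} if $F\cap B(x,3\rho)$ is the union of two compact sets at distance $2\rho>0$, and this distance is attained at two points with midpoint $x$.
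\end{df}

The \emph{state} of a pair $A,B$ of pieces of level $k$ consists of their types and the vector $T=r^{-k}(z_B-z_A)$. It determines the pair up to translation. If $Y$ is a state and $z\in\R^2$, then $Y+z$ has the same types and the vector $T+z$. A state is \emph{realized} if it is the state of two distinct pieces of some level.

Fix $C_0\ge1$. A \emph{chord of level $n$} is a pair $a,b\in F$ with $|a-b|\le C_0r^n$, together with successive descendants $A_0\supset\dots\supset A_n\ni a$ and $B_0\supset\dots\supset B_n\ni b$. A line $\ell$ with normal in $\cN$ is a \emph{wall at level $k$} for the chord if $A_k$ and $B_k$ lie in opposite closed half-planes bounded by $\ell$ and
\begin{equation*}
\ell\cap B(a,2C_0r^n)\subset F.
\end{equation*}
Such a line is also a wall at all later levels. Let $k(a,b)$ be the first level at which there is a wall, and let $k(a,b)=n$ if there is none. Finally let $\cY_j$ be the set of states of $(A_j,B_j)$, over all chords of all levels with $k(a,b)\ge j$.

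We can now state the main result of this section.

\begin{thm}\label{count}
If $O^*$ contains no neck, then $\log\card\cY_j=o(j)$.
\end{thm}

The proof rests on two lemmas. We write $H$ for Shannon entropy. Inequality (\ref{loss}) below is a planar variant, with unspecified constant, of \cite[Theorem 1.3]{KK} and \cite[Lemma 3.2]{OA}. Its application to independent copies follows \cite{KK}. We give a full proof, because we need the variance at a single scale.

\begin{lm}\label{var}
For $\gamma>0$ and $C_1\ge1$ there is $\theta>0$ such that the following holds for large $m$. Let $X=X_0+\tau$ be a random vector in $\R^2$ with $|X|\le C_1$, where $X_0$ is measurable with respect to a $\sigma$-algebra $\Pi$. Suppose that $\tau$ takes values in a finite set whose $\Lambda$-fold sumset has at most $(\Lambda+1)^{C_1m}$ elements for every $\Lambda$, and that $H(X|\Pi)\ge\gamma m$. Then there are an integer $i\ge\sqrt m$ and a $\sigma$-algebra $\Pi\subset\cG\subset\Pi\vee\sigma(X)$ such that the law of $X$ given $\cG$ has support of diameter at most $2r^i$ and
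\begin{equation*}
\E|X-\E[X|\cG]|^2\ge\theta r^{2i}.
\end{equation*}
\end{lm}

\begin{proof}
Let $\cG_0=\Pi$. Given $\cG_i$, take the grid of mesh $r^{i+1}$ in which $\E[X|\cG_i]$ is the center of a square, called the central square. Let $\cG_{i+1}$ be generated by $\cG_i$ and the square containing $X$. There are at most $C$ possible squares at each step, and $\cG_i$ determines $X$ for large $i$. Put
\begin{equation*}
\xi_i=r^{-i}(X-\E[X|\cG_i]),\qquad v_i=\E|\xi_i|^2.
\end{equation*}
Then $|\xi_i|\le C$. We must find $i\ge\sqrt m$ with $v_i\ge\theta$.

Take $\Lambda$ independent copies of all these objects, marked by an upper index $l$. Let $S=\sum_lX^l$ and $\overline\cG_i=\bigvee_l\cG_i^l$. By assumption
\begin{equation}\label{sumset}
H(S|\overline\cG_0)\le C_1m\log(\Lambda+1).
\end{equation}
We claim that
\begin{equation}\label{loss}
\Lambda H(X|\Pi)-H(S|\overline\cG_0)\le C_\Lambda\sum_{i\ge0}v_i.
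\end{equation}
The left side equals $\sum_iH(\overline\cG_{i+1}|\overline\cG_i,S)$. Condition on $\overline\cG_i$, so that the $X^l$ are still independent, and let $p$ be the sum over $l$ of the probabilities of the events $|\xi_i^l|\ge r/(4\Lambda)$. The event $\mathcal E=\{|\sum_l\xi_i^l|\ge r/4\}$ is determined by $S$ and has probability at most $p$.

Let $\mathcal E'$ be the event that $\mathcal E$ fails and some $X^l$ is outside its central square. In that case $|\xi_i^l|\ge r/2$, so $|\xi_i^{l'}|\ge r/(4\Lambda)$ for some $l'\ne l$. Hence $\mathcal E'$ has probability at most $p^2$, and its indicator has entropy at most $Cp$. Outside $\mathcal E\cup\mathcal E'$ all the squares are central. So the entropy of the squares given $S$ is at most $C_\Lambda p$. By Chebyshev's inequality $\E p\le C_\Lambda v_i$, and (\ref{loss}) follows.

Choose $\Lambda$ with $C_1\log(\Lambda+1)\le\Lambda\gamma/2$. Since $v_i\le C$, (\ref{sumset}) and (\ref{loss}) give, for large $m$,
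\begin{equation}\label{energy}
\sum_{i\ge\sqrt m}v_i\ge c_1m,\qquad c_1=c_1(\gamma,C_1)>0.
\end{equation}

Now let $\Lambda$ be a new integer, and suppose that $v_i\le1/\Lambda$ for all $i\ge\sqrt m$. For such $i$ let $S'$ be a conditionally independent copy of $S$ given $\overline\cG_i$. Then $\Xi=r^{-i}(S-S')$ is a sum of $\Lambda$ independent, symmetric, bounded vectors, with $\E|\Xi|^2=2\Lambda v_i\le2$ and $\E|\Xi|^4\le C\Lambda v_i$. So there is $R$, independent of $\Lambda$, such that
\begin{equation*}
\E\big[|\Xi|^2;\,|\Xi|\le R\big]\ge\Lambda v_i.
\end{equation*}

Translate the dyadic grids by a uniform random vector in the unit square, and let $Q_j$ be the square of side $2^{-j}$ containing $S$. Choose $j=j(i)$ with $10Rr^i\le2^{-j}<20Rr^i$. The entropy of a probability vector $(p_s)$ is at least $1-\sum p_s^2$. Therefore $H(Q_{j+1}|Q_j,\overline\cG_i)$ is at least the probability that $S'\in Q_j\setminus Q_{j+1}$. When $|\Xi|\le R$, this happens for a proportion at least $c|\Xi|$ of the translations. So, on average over the translation,
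\begin{equation*}
H(Q_{j+1}|Q_j,\overline\cG_0)\ge H(Q_{j+1}|Q_j,\overline\cG_i)\ge c\Lambda v_i.
\end{equation*}
The map $i\mapsto j(i)$ is boundedly many to one. Summing and using (\ref{energy}), we get $H(S|\overline\cG_0)\ge cc_1\Lambda m$. This contradicts (\ref{sumset}) for a large $\Lambda$ depending only on $\gamma$ and $C_1$. We take $\theta=1/\Lambda$.
\end{proof}

A \emph{step} $\pi$ consists of the types of a pair of pieces and a choice of one child of each. There are finitely many steps. A step takes a state $Y_k$ with the right types to a state $Y_{k+1}$, and
\begin{equation}\label{rec}
T_{k+1}=r^{-1}T_k+\delta(\pi_k)
\end{equation}
for a vector $\delta(\pi_k)$ that depends only on the step. Along a chord $|T_k|\le C$. Let $\Omega$ be the compact space of sequences $(Y_k,\pi_k)_{k\in\mathbb Z}$ that obey these rules, and let $\cF_k$ be generated by $Y_k$ and all earlier coordinates. We call a sequence \emph{attainable} if each finite part of it is a limit of sequences formed by successive descendants of two distinct pieces.

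\begin{lm}\label{slide}
Let $\nu$ be an ergodic shift-invariant probability measure carried by attainable sequences. Suppose that $\limsup_mH(Y_m|\cF_0)/m>0$. Then almost surely there is a unit vector $v$ such that $Y_0+sv$ is a limit of realized states for every $s\in\R$.
\end{lm}

\begin{proof}
Take $X=T_m$, and let $\Pi$ be generated by $\cF_0$ and the types at time $m$. By (\ref{rec}),
\begin{equation*}
X=r^{-m}T_0+\sum_{0\le k<m}r^{k+1-m}\delta(\pi_k).
\end{equation*}
A sum of $\Lambda$ values of the last sum is determined by the number of times each step occurs in each position. So Lemma \ref{var} applies for infinitely many $m$, with one $\theta$, and gives $i=i(m)\ge\sqrt m$.

Shift this block of $m$ steps to the time interval $J=[-i-m,-i]$. Replace the steps in $J$ by another string with the same initial and final types, and recompute the later states by (\ref{rec}). If $T_{-i}$ changes by $z$, then $T_0$ changes by $r^{-i}z$. Let $\cD$ be the random finite set of those changes of $T_0$ that have length at most $2$. It contains $0$. Shifting $r^{-i}(\E[X|\cG]-X)$, we obtain a random vector $\xi\in\conv\cD$ that is $\cF_{-i}$-measurable and satisfies
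\begin{equation*}
\E[\xi|\cF_{-i-m}]=0,\qquad\E|\xi|^2\ge\theta.
\end{equation*}

Since $i(m)\to\infty$, we can choose disjoint intervals $J_1,J_2,\dots$ of this kind, tending to $-\infty$, with sets $\cD_q$ and vectors $\xi_q$. Replacements in different intervals can be made together, and their effects add. By attainability, the state obtained at any time after the modified intervals is a limit of realized states.

The $\xi_q$ are orthogonal in $L^2(\nu)$, $|\xi_q|\le2$ and $\E|\xi_q|\ge\theta/2$. So, for large $Q$, the inequalities
\begin{equation}\label{balance}
\sum_{q\le Q}|\xi_q|\ge\theta Q/4,\qquad\Big|\sum_{q\le Q}\xi_q\Big|\le Q^{2/3}
\end{equation}
hold together with probability at least $\theta/10$. Hence the event $\Omega_0$ that they hold for infinitely many $Q$ has positive probability.

Fix a sequence in $\Omega_0$ and an integer $q_0$, and take a large $Q$ satisfying (\ref{balance}). The convex set $Z=\sum_{q=q_0}^Q[0,\xi_q]$ has diameter at least $2cQ$ and is symmetric about a point $z_0$ with $|z_0|\le Q^{2/3}$. So it contains $0$ and $z_0\pm cQv_Q$ for some unit vector $v_Q$. For $|s|\le Q^{1/3}$ it therefore contains
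\begin{equation*}
sv_Q+\frac{|s|}{cQ}z_0,
\end{equation*}
which is within $1/c$ of $sv_Q$. By the Shapley--Folkman lemma, a point of $\sum_q\conv\cD_q\subset\R^2$ is a sum of points of the sets $\conv\cD_q$, all but at most two of which lie in $\cD_q$. So each point of $Z$ is within $4$ of $\sum_{q=q_0}^Q\cD_q$. Passing to a limit of the $v_Q$, we find a line through $0$ every point of which is within $C$ of $\bigcup_Q\sum_{q=q_0}^Q\cD_q$. The constant $C$ depends only on $\theta$.

By ergodicity, almost every sequence lies in $\Omega_0$ when seen from time $N$, for infinitely many $N>0$. For such $N$ choose $q_0$ so that the intervals $J_q+N$, $q\ge q_0$, precede time $0$. The corresponding changes of $T_0$ are $r^N$ times the changes of $T_N$. They come within $Cr^N$ of every point of a line through $0$. Let $N\to\infty$ and take a limit of these lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
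Suppose that $\card\cY_j\ge e^{2\gamma j}$ for some $\gamma>0$ and infinitely many $j$. We construct a measure as in Lemma \ref{slide} and then find either a neck or a forbidden wall.

For each state in $\cY_j$ choose a chord that gives it. At least $e^{\gamma j}$ of these chords have the same first level $j_0\le j$ at which their two pieces are distinct. Give them equal probabilities. Then $H(Y_j)\ge\gamma j$ and $H(Y_{j_0})\le C$, so $j-j_0\ge cj$. Since $H(Y_{k+m}|Y_k)\ge H(Y_{k+m})-H(Y_k)$,
\begin{equation*}
\sum_{k=j_0}^{j-m}H(Y_{k+m}|Y_k)\ge m(\gamma j-Cm).
\end{equation*}
View the process from a uniformly chosen level in $[j_0,j]$, and let $\nu$ be a weak limit as $j\to\infty$. It is a shift-invariant measure on $\Omega$. Every finite part of a sequence in its support is approximated by our chords, at levels whose distances from $j_0$ and $j$ tend to infinity. In particular these sequences are attainable.

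Given $Y_0$, knowing $Y_m$ amounts to knowing the final types and $T_m-r^{-m}T_0$, which form a continuous function with finitely many values. Its conditional entropy is concave and upper semicontinuous in the measure. Hence $H_\nu(Y_m|Y_0)\ge\gamma m$ for all $m$. Moreover
\begin{align*}
H(Y_m|Y_0)-H(Y_m|\cF_0)&\le H(\pi_0,\dots,\pi_{m-1}|Y_0)-H(\pi_0,\dots,\pi_{m-1}|\cF_0)\\
&=\sum_{0\le k<m}\big(H(\pi_0|Y_{-k},\pi_{-k},\dots,\pi_{-1})-H(\pi_0|\cF_0)\big),
\end{align*}
and this is $o(m)$ by martingale convergence. Invariant events are $\cF_0$-measurable up to null sets, so $H_\nu(Y_m|\cF_0)$ is the average of the same quantity over the ergodic components. This quantity is at most $Cm$. By Fatou's lemma we may replace $\nu$ by a component, carried by the original support, that satisfies the hypotheses of Lemma \ref{slide}. For this component $H(\pi_0|\cF_0)>0$.

Take a typical sequence and draw the pair $A,B$ with state $Y_0$ at unit scale, with $z_A=0$. The steps define descendants $A_k,B_k$, which shrink to a common point $p$. Disjointness of the domains passes to limits of states, so Lemma \ref{slide} gives
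\begin{equation*}
U_A\cap(U_B+sv)=\emptyset\quad\text{for all }s\in\R.
\end{equation*}
The projections of $U_A$ and $U_B$ along $v$ are thus disjoint open intervals, and the projection of $p$ is in both closures. So $U_A$ and $U_B$ lie in opposite open half-planes bounded by $L=p+\R v$. We say that $v$ points to the right.

As $H(\pi_0|\cF_0)>0$, the ergodic theorem shows that the law of $(\pi_k,\pi_{k+1},\dots)$ given $\cF_k$ has no atoms. By (P2), boundedly many such strings lead to one point, so the law of $p$ given $\cF_k$ has no atoms either. The compact set $A_k\cap B_k\subset L$ is $\cF_k$-measurable. Hence, almost surely,
\begin{equation}\label{twosided}
A_k\cap B_k\text{ has points on both sides of }p\text{ for every }k\ge0.
\end{equation}

Next we claim that there is $0<\rho<1$ with the following property. If two pieces realize $Y_0+z$ with $|z|<\rho$, then, in the same picture, no other piece of their level meets $B(p,\rho)$. Otherwise, by (P1) and compactness, there is a translate $G\ni p$ of a rescaled piece whose domain $U_G$ misses $U_A\cup U_B$, and hence its closure. Take $k$ large and points of $A_k\cap B_k$ on both sides of $p$. By (P3) join them through $U_{A_k}$ and through $U_{B_k}$. The resulting closed curve misses $U_G$, winds once around $p$, and has diameter at most $Cr^k$. Since $U_G$ is connected and $p\in\overline{U_G}$, the diameter of $U_G$ is at most $Cr^k$. This is false for large $k$, and the claim follows.

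Suppose that $p$ is an interior point, relative to $L$, of neither $A\cap L$ nor $B\cap L$. By (\ref{twosided}) both sets then have complementary intervals arbitrarily near $p$. Choose, within $\rho/4$ of $p$, the left endpoint $a'$ of such an interval for $A$ and the right endpoint $b'$ of such an interval for $B$. Put $B^s=B+a'-b'+sv$. If $\Delta\subset B(p,\rho)$ is a sufficiently small closed disc centered at $a'$, then
\begin{equation*}
A\cap B^0\cap\Delta=\{a'\},\qquad A\cap B^s\cap\Delta=\emptyset\quad\text{for small }s>0.
\end{equation*}
Take $s>0$ small, and a realized pair $(A,B')$ very close to $(A,B^s)$. The distance between $A\cap\Delta$ and $B'\cap\Delta$ is positive and at most $2s$, and it is attained only near $a'$. By the claim, no other piece meets $\Delta$. So $\Delta$ contains a neck. Adding the prefix $w_*$ to both pieces preserves their state, so by (\ref{star}) we may take this neck inside $O^*$. This contradicts the hypothesis.

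Hence one of the two pieces contains a neighbourhood of $p$ in $L$. Suppose that it is $A$; the other case is the same, with the picture normalized by $B$. The normal of $L$ is in $\cN$. Choose $\rho'$ with $L\cap B(p,3\rho')\subset A$, and $k$ with $U_{A_k}\cup U_{B_k}\subset B(p,\rho')$.

Approximate the times $0,\dots,k$ of our sequence by one of the chosen chords. In its picture $A$ and $A_k$ are unchanged and $B_k$ is slightly translated. The translated domain is connected, lies in $B(p,2\rho')$ and misses $A$. So it misses $L$, and it stays on the side opposite to $U_A$. The level of the chord is at least $j$, so the disc in the definition of a wall is as small as we like in this picture. Thus $L$ is a wall for the chord at a level less than $j$. This contradicts $k(a,b)\ge j$.
\end{proof}

\section{Geometric criteria for non-measurability}

We start with two consequences of measurability. The first is a standard renewal estimate, compare \cite{Ga}. The nearest points of $F$ to $x$ will be called the \emph{feet} of $x$.

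\begin{lm}\label{cons}
Suppose that $F$ is Minkowski measurable. Then
\begin{enumerate}
\item[(i)] $V(\ve)=M\ve^{2-D}+O(\ve^{2-D+\kappa})$ for some $\kappa>0$,
\item[(ii)] $O^*$ contains no neck.
\end{enumerate}
\end{lm}

\begin{proof}
A point of $S_i(F)$ within $2\ve$ of $S_j(F)$, $j\ne i$, is within $2\ve$ of the complement of $S_i(O^*)$. By (\ref{star}), the word $w_*$ cannot occur in its address between positions $2$ and $c\log(1/\ve)$. For the Bernoulli measure with weights $r_i^D$, such addresses have measure $O(\ve^{\kappa})$ for some $\kappa>0$. So these points are covered by $O(\ve^{\kappa-D})$ discs of radius $\ve$. Therefore $f(\ve)=\ve^{D-2}V(\ve)$ satisfies
\begin{equation*}
f(\ve)=\sum_ir_i^Df(r^{-k_i}\ve)+O(\ve^\kappa).
\end{equation*}
The polynomial $1-\sum_ir_i^Dz^{k_i}$ has a simple zero at $1$ and no other zero with $|z|\le1$. Hence $f(r^n\ve)$ converges exponentially fast, uniformly for $r\le\ve\le1$. The limit is $M$, and (i) follows after decreasing $\kappa$.

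For (ii) we use the following result of Stach\'o \cite{St}. If a measurable set $X$ contains, with each of its points, the open segment joining that point to one of its feet, then the area $W_X(u)$ of $X\cap F(\sqrt u)$ is a concave function of $u$.

Almost every $z\notin F$ has a unique foot $a_z$. Let $e_z=(z-a_z)/d(z)$ and $R(z)=\sup\{s:d(a_z+se_z)=s\}$. Consider a neck with $\rho=1$, center $0$ and closest points $(\pm1,0)$. These are the only feet of $0$. For small $t$ let $z\in[-t,t]\times[-\sqrt t,\sqrt t]$. Then $z$ is within $1+2t$ of both $(\pm1,0)$, and so $|d(z)-1|\le2t$. The foot $a_z$ is close to one of the two points, and $e_z$ points almost at the other. Hence $z+10te_z$ is within $1+2t$ of the other point and at distance at least $1+8t$ from $a_z$. Thus $R(z)\le1+12t$.

If $O^*$ contains a neck $B(x,3\rho)$, then all its images under the maps $S_w$ are necks, because $F\cap S_w(O^*)=S_w(F\cap O^*)$. For infinitely many $n$ there are at least $cr^{-nD}$ words with $r_w=r^n$, and the corresponding necks are disjoint. Put
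\begin{equation*}
\rho_n=r^n\rho,\qquad u=(1+12t)^2\rho_n^2,\qquad u-h=(1-3t)^2\rho_n^2,
\end{equation*}
and let $X=\{z:R(z)^2\le u\}$. Then $W_X(u+h)=W_X(u)$, while $W_X(u)-W_X(u-h)\ge ct^{3/2}\rho_n^{2-D}$. Applying Stach\'o's result to $\{z:R(z)^2>u\}$, we obtain
\begin{equation*}
2V(\sqrt u)-V(\sqrt{u-h})-V(\sqrt{u+h})\ge ct^{3/2}\rho_n^{2-D}.
\end{equation*}
After division by $\rho_n^{2-D}$, the left side tends to a limit that is $O(t^2)$. This is a contradiction for small $t$.
\end{proof}

The \emph{width} of $x\notin F$ is the diameter of its set of feet. Two feet are \emph{antipodal} if $x$ is their midpoint. We call $x$ a \emph{corner} if it has exactly two feet, they are not antipodal, and near $x$ we have $d=\min(d_1,d_2)$, where each $d_i$ is the distance to a point or to a line. These points or lines are the \emph{sites} of the corner. A point that has at least two feet and is not a corner is \emph{singular}.

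\begin{thm}\label{crit}
Suppose that for every $\eta>0$ there are arbitrarily large $n$ and numbers $\ve_0\in[r^{n+1},r^n]$ with the following property, where $t=r^{\eta n}$ and $I=[\ve_0,e^t\ve_0]$: no singular point $x$ with $d(x)\in I$ has width at least $t^2\ve_0$. Then $F$ is not Minkowski measurable.
\end{thm}

\begin{proof}
Assume that $F$ is measurable, and take $\eta=\kappa/10$. A point that lies in the convex hull of its feet is singular and has width at least $d(x)$. So the feet of any $x$ with $d(x)=\ve\in I$ lie on an arc of angle $2\varphi(x)<\pi$ whose endpoints are feet. The width of $x$ is $2\ve\sin\varphi(x)$.

The triangle spanned by $x$ and these two endpoints lies in $F(\ve)$. Its interior points are closer to $x$ than to any other point $x'$ with $d(x')=\ve$, since the affine function $|z-x|^2-|z-x'|^2$ is negative at $x$ and non-positive at the feet. So these triangles have disjoint interiors, and
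\begin{equation}\label{angles}
\sum_{d(x)=\ve}\sin\varphi(x)\cos\varphi(x)\le\ve^{-2}V(\ve)\le C\ve_0^{-D}.
\end{equation}

By the implicit function theorem, a corner moves with $\ve$ along the curve $d_1=d_2=\ve$. Along this curve
\begin{equation}\label{law}
\sin\varphi=\sigma(\ve/\ve_0)^{-\alpha}
\end{equation}
for a constant $\sigma$, where $\alpha=1$ for two points, $\alpha=1/2$ for a point and a line, and $\alpha=0$ for two lines. For instance, if the point is at distance $h$ from the line, then $\cos2\varphi=1-h/\ve$. Thus the width changes by a factor less than $2$ over $I$.

A corner of width at least $2t^2\ve_0$ can therefore be continued through all of $I$. Indeed, an endpoint of its curve has width at least $t^2\ve_0$, so it is again a corner, necessarily with the same sites. Let $\cC$ be the family of curves whose width at $\ve_0$ is at least $2t^2\ve_0$. It is finite, since the corresponding corners form a compact discrete set. Every point with $d(x)\in I$ that is not on one of these curves has $\varphi(x)\le Ct^2$.

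We claim that $V$ is locally $C^{1,1}$ in the interior of $I$, and that for some constant $\chi$ and almost all $\ve\in I$,
\begin{equation}\label{second}
-V''(\ve)=2\pi\chi+2\sum_{\cC}(\tan\varphi-\varphi)+O(t^4\ve_0^{-D}).
\end{equation}
For smooth curves such formulas are classical, see \cite{Ha}.

Let $X_\ve=\{d\ge\ve\}$. By compactness, the distance from $x$ to the convex hull of its feet is bounded below for $d(x)\in I$. It follows, see \cite{Fu}, that $X_\ve$ has positive reach and that its normal cone at $x$ is spanned by the vectors $a-x$, where $a$ runs over the feet. The reach is bounded below on $I$, because $\langle y-x,a-x\rangle\le|y-x|^2/2$ for $y\in X_\ve$. By Federer's Steiner and Gauss--Bonnet formulas \cite{Fe}, for small $\tau$ the set $\{0<\dist(\cdot,X_\ve)\le\tau\}$ has area $\tau l(\ve)+\pi\chi\tau^2$. Here $\chi+1$ is the Euler characteristic of the intersection of $X_\ve$ with a large disc. It does not depend on $\ve\in I$, by the isotopy lemma for distance functions without critical points \cite{Gr}.

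The rest of $\{\ve-\tau\le d<\ve\}$ consists of points $y$ at a distance $\rho$ from $X_\ve$ with $\tau<\rho=O_I(\tau)$. Such a point lies in the normal cone at its nearest point $x\in X_\ve$. This $x$ has more than one foot, as otherwise $d(y)=\ve-\rho$. The direction to some foot makes an angle at most $\varphi(x)$ with $y-x$, so $\rho\cos\varphi(x)\le\tau+O_I(\tau^2)$. The points $y$ belonging to $x$ therefore have area at most
\begin{equation*}
\varphi(x)\tau^2\big(\tan^2\varphi(x)+O_I(\tau)\big).
\end{equation*}
With (\ref{angles}) this gives $V(\ve)-V(\ve-\tau)=\tau l(\ve)+O_I(\tau^2)$ uniformly, so $V$ is locally $C^{1,1}$.

If $x$ is on a curve of $\cC$, these points form, to first order, a kite of area $\tau^2\tan\varphi$ with a sector of area $\tau^2\varphi$ removed. By (\ref{angles}), all other $x$ contribute at most $Ct^4\ve_0^{-D}\tau^2+O_I(\tau^3)$. Comparing the coefficients of $\tau^2$ at points where $V''$ exists, we obtain (\ref{second}).

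Now
\begin{equation*}
\tan\varphi-\varphi=\tfrac13\sin^3\varphi+\tfrac3{10}\sin^5\varphi+\cdots
\end{equation*}
is a series in odd powers of $\sin\varphi$ with positive coefficients. By (\ref{law}) and (\ref{second}), for almost all $0<y<t$,
\begin{equation}\label{series}
-\ve_0^DV''(\ve_0e^y)=b_0+\sum_sb_se^{-sy}+O(t^4),
\end{equation}
where $b_s\ge0$ and $s$ runs over a discrete subset of $\{3/2\}\cup[5/2,\infty)$. Moreover
\begin{equation}\label{coef}
b_{3/2}=\tfrac23\ve_0^D\sum\sigma^3,\qquad b_{5/2}=\tfrac35\ve_0^D\sum\sigma^5,
\end{equation}
where the sums run over the curves in $\cC$ with $\alpha=1/2$.

Take a smooth $\psi\ge0$ supported in $(0,t)$, with $\int\psi=1$ and $\int|\psi^{(k)}|\le Ct^{-k}$ for $k\le5$. Put $\hat b_s=b_s\int\psi e^{-sy}\,dy$. For $k=1,2,3$ integrate (\ref{series}) against $\psi^{(k)}$. On the left integrate by parts twice and use Lemma \ref{cons}(i). This gives
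\begin{equation*}
\sum_ss^k\hat b_s=M(2-D)(D-1)D^k+O(t+\ve_0^\kappa t^{-5}).
\end{equation*}
The error tends to $0$ as $n\to\infty$. Hence
\begin{equation*}
\sum_ss(s-D)^2\hat b_s\to0,\qquad\sum_ss\hat b_s\to MD(2-D)(D-1)\ne0.
\end{equation*}
Since $D<2$, the first relation gives $\sum_{s\ge5/2}s\hat b_s\to0$. So $b_{5/2}\to0$, while $b_{3/2}$ does not tend to $0$.

On the other hand $\ve_0^D\sum\sigma\le C$. For the terms with $\sigma\le1/2$ this follows from (\ref{angles}), and for the others from the bound on $b_{5/2}$. By (\ref{coef}) and the Cauchy--Schwarz inequality, $b_{3/2}^2\le Cb_{5/2}$. This is a contradiction.
\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The non-lattice case is the theorem of Gatzouras \cite{Ga}. Suppose that $F$ is lattice and measurable. By Lemma \ref{cons}(ii), Theorem \ref{count} applies. We will verify the hypothesis of Theorem \ref{crit}, which gives a contradiction.

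Fix $\eta>0$ and put $t=r^{\eta n}$. Let $x$ be a singular point with $r^{n+1}\le d(x)\le2r^n$ and width $\omega\ge t^2r^{n+1}$. Define $N$ by
\begin{equation*}
r^N\le c_2\omega<r^{N-1},\qquad c_2=\min(1,c_0/4).
\end{equation*}
Then $N\le C_\eta n$, and any two feet of $x$ form a chord of level $N$ with $C_0=1/(c_2r)$. By Lemma \ref{faces}(ii), near $x$ the function $d$ is the distance to the union of the faces of level $N$. We select two or three feet $a_i$, whose diameter is $\omega$, according to the first of the following cases that applies.
\begin{enumerate}
\item[(a)] There are two antipodal feet. We select them.
\item[(b)] There are at least three feet. We select three, including two at distance $\omega$.
\item[(c)] There are exactly two feet. We select both.
\end{enumerate}

In case (c), consider a foot $a$ and the line tangent at $a$ to the circle $\partial B(x,d(x))$. Suppose that a face through $a$ is not contained in this line. Then near $a$ it lies on a ray pointing away from the disc, and $a$ is the nearest point of this part of the face to every $z$ close to $x$. So if no face through $a$ lies in the tangent line, the foot $a$ contributes a point site. If $F$ contains a neighbourhood of $a$ in the tangent line, it contributes a line site. Since $x$ is singular, neither holds for one of the feet, say $a_1$. Then $a_1\in\partial K$ for a face $K$ in the tangent line, and $F$ contains no tangent segment around $a_1$.

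For each selected foot choose a piece $A^i_N$ and a face of it containing $a_i$, taking the face $K$ for $a_1$ in case (c). Let $A^i_k$ be the ancestors of $A^i_N$. A \emph{model} for $x$ is a list of sets $Z_i\ni a_i$, where $Z_i$ is either the chosen face or the tangent line at $a_i$, and $Z_1=K$ in case (c). Every $Z_i$ misses the interior of $B(x,d(x))$.

\smallskip
\emph{The number of models.} We claim that models can be chosen so that, up to translation, only $e^{o(n)}$ of them occur. The levels involved and the choices of faces contribute a polynomial factor, so we regard them as fixed.

Suppose that the chord $a_i,a_j$ has a wall $\ell$ at level $k$, with normal $e$. The segment $[a_i,a_j]$ meets $\ell$ at a point of $F$, which must be one of its endpoints. Near this point $\ell$ lies in $F$. So $\ell$ is the tangent line at this foot, and it is a supporting line of the corresponding piece of level $k$. Both feet are within $C_0r^N$ of $\ell$. By Lemma \ref{faces}(i), the $e$-coordinates of $A^i_N$ and $A^j_N$ are determined by $A^i_k$ and $A^j_k$ up to boundedly many choices.

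Consider first two selected feet, and let $k=k(a_1,a_2)$. By Theorem \ref{count} there are $e^{o(n)}$ possible states at level $k$. If $k=N$, we use the two faces. If $k<N$, we use the wall for the foot that lies on it, which is not $a_1$ in case (c), and the face for the other foot. This model is determined up to translation by the type and $e$-coordinate of the second piece and the position of the wall.

In case (b) label the feet so that $k(a_1,a_2)\le k(a_2,a_3)\le k(a_1,a_3)$, and put $k=k(a_2,a_3)$. By Theorem \ref{count}, the three pieces of level $k$ have $e^{o(n)}$ possible positions up to translation. If $k=N$ we are done. Otherwise the chords $a_1,a_2$ and $a_2,a_3$ both have walls at level $k$.

If these walls are not parallel, then $A^2_N$ is determined up to boundedly many choices. By (P2) so are $A^1_N$ and $A^3_N$, and we use the three faces.

If they are parallel, they are tangent at the same foot, because no two feet are antipodal. This foot is $a_2$. We take the common wall as $Z_2$ and use faces for $a_1$ and $a_3$. The coordinates of $A^1_N$ and $A^3_N$ normal to $Z_2$ have boundedly many values, so it remains to count the states of this pair. If $k(a_1,a_3)=N$, Theorem \ref{count} does so. Otherwise the wall of this chord is tangent at $a_1$ or $a_3$, so it is not parallel to $Z_2$. The state at level $k(a_1,a_3)$ then determines a second coordinate of $z_{A^3_N}-z_{A^1_N}$ up to boundedly many choices. This proves the claim.

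\smallskip
\emph{The radii of one model.} Fix a model and its level $N$, and put $\delta=r^N$ and $\lambda=t^{1/4}$. We show that the radii $\ve=d(x)$ of all points $x$ with this model are covered by
\begin{equation}\label{cover}
C\lambda^{-\beta}\text{ intervals of length }C\lambda r^n\quad\text{and}\quad C\lambda^{-3}\text{ points.}
\end{equation}
Translate each such $x$ together with its model, so that the sets $Z_i$ are fixed.

Suppose first that, for some face $Z_i$, the projection of $x$ to the line of $Z_i$ is within $\lambda\delta$ of $\partial Z_i$. This always happens in case (c). Take this line as the horizontal axis, and write $x=(s,y)$ and $a_i=(s_0,0)$. Then $|s-s_0|\le\lambda\delta$, so $0\le\ve-|y|\le C\lambda r^n$. By Lemma \ref{faces}(iii), these points $x$ fall into $C\lambda^{-\beta}$ classes, in each of which $s$ varies by at most $C\lambda\delta$ and $y$ has a fixed sign, say positive.

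Let $x$ and $x'=(s',y')$ be in one class. Some selected foot $b=(b_1,b_2)$ of $x$ satisfies $\delta/2\le|b-a_i|\le C_0\delta$. Since $|x-b|=|x-a_i|$,
\begin{equation*}
2yb_2=|b-(s,0)|^2-(s-s_0)^2\ge\delta^2/8.
\end{equation*}
The point $b$ belongs to the model, so $|x'-b|\ge y'$. Therefore
\begin{equation*}
2y'b_2\le|b-(s',0)|^2\le2yb_2+C\lambda\delta^2\le2yb_2(1+C\lambda).
\end{equation*}
By symmetry $|y-y'|\le C\lambda r^n$. This accounts for the intervals in (\ref{cover}).

For the remaining $x$, the projection to the line of each face $Z_i$ lies in a component of the complement of $\partial Z_i$ of length at least $2\lambda\delta$. There are at most $C/\lambda$ such components. The foot $a_i$ is either an endpoint of the component or the projection itself. So each $a_i$ is the nearest point to $x$ of one of at most $C/\lambda$ fixed points or lines. Fix these.

In case (a), $2\ve$ is the distance between the two chosen objects. In case (b), the pair $(x,\ve)$ solves three equations of degree at most two, once the side of each line is specified. The rows of their Jacobian are proportional to $((x-a_i)/\ve,-1)$. They are independent, because three distinct points of a circle are not collinear. By B\'ezout's theorem there are at most eight such solutions. This proves (\ref{cover}).

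\smallskip
Combining the two counts, the $Ctr^n$-neighbourhood of the set of all radii $d(x)$ under consideration has length at most
\begin{equation*}
e^{o(n)}\big(\lambda^{1-\beta}+\lambda^{-3}t\big)r^n=o(r^n),
\end{equation*}
since $\lambda=r^{\eta n/4}$. For large $n$ we can choose $\ve_0\in[r^{n+1},r^n]$ outside this neighbourhood. Then $[\ve_0,e^t\ve_0]$ satisfies the hypothesis of Theorem \ref{crit}, and the proof is complete.
\end{proof}

\end{document}
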